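\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{corolario}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\f}{\varphi}

\title[Local functionals on test functions]{Integral representation of local functionals on test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every local functional which is continuous on $C^k_c(\Omega)$ is given, on test functions, by the integral of a Carath\'eodory function of finitely many derivatives. No differentiability is assumed. This answers, in finite order, the question of Gel'fand and Vilenkin on the general form of a local functional. We also show that a loss of derivatives is unavoidable, and that a continuous local functional of infinite order may have no integral representation at all.
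\end{abstract}

\maketitle

\section{Introduction}

A real functional $F$ on a linear space of functions is \emph{local} if
\begin{equation}\label{eq:local}
F(\f+\psi_1+\psi_2)+F(\f)=F(\f+\psi_1)+F(\f+\psi_2)
\end{equation}
whenever $\psi_1$ and $\psi_2$ have disjoint supports. This takes the place of the valuation identity on spaces which are not lattices. On the space $\D(\Omega)$ of test functions on an open set $\Omega\subset\R^d$, the basic examples are
\begin{equation}\label{eq:integral}
F(\f)=\int_\Omega K(x,J^m\f(x))\,dx,
\end{equation}
where $J^m\f(x)=(\partial^\alpha\f(x))_{|\alpha|\le m}$ belongs to the finite dimensional space $\J^m$ of $m$-jets.

I. M. Gel'fand and N. Ya. Vilenkin met these functionals in the theory of generalized random processes with independent values, and asked for the general form of a local functional \cite[Chapter III, \S4]{GV}. Their definition involves only the case $\f=0$ of \eqref{eq:local}, which is too weak for an integral representation \cite[Section V]{BDLR}. Condition \eqref{eq:local} goes back to R. V. Chacon and N. Friedman \cite{CF}, and is now also the usual notion of locality in algebraic field theory \cite{BDLR,BFR}. The problem is well understood for functionals which do not involve derivatives \cite{CF,FK,TV}, and for smooth functionals with smooth gradient \cite{BDLR}. Here we consider functionals which involve derivatives and are merely continuous.

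A subset of $C^k_c(\Omega)$ is \emph{bounded} if it is bounded in the $C^k$ norm and its members are supported in a common compact set. A functional on $C^k_c(\Omega)$, or on $\D(\Omega)$, is \emph{continuous} if it is continuous on the functions supported in each fixed compact set. We say that $F:\D(\Omega)\to\R$ has \emph{order at most $k$} if it extends to a continuous functional on $C^k_c(\Omega)$. Our main theorem reads as follows.

\begin{teo}\label{t:integral}
Let $F:\D(\Omega)\to\R$ satisfy $F(0)=0$. Then $F$ is local and of finite order if and only if there exist $m\in\mathbb N$ and a Borel function $K:\Omega\times\J^m\to\R$ such that
\begin{enumerate}
\item[(a)] for every $x\in\Omega$, the function $K(x,\cdot)$ is continuous and $K(x,0)=0$,
\item[(b)] the functions $K(\cdot,J^m\f)$ are uniformly integrable when $\f$ ranges over a bounded subset of $C^m_c(\Omega)$,
\end{enumerate}
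and \eqref{eq:integral} holds for every $\f\in\D(\Omega)$. If $F$ has order at most $k$, then $m$ can be chosen depending only on $k$ and $d$.
\end{teo}

The main step is Theorem \ref{t:control}: after adding a suitable integral with nonnegative integrand, every continuous local functional becomes H\"older continuous. For H\"older functionals we obtain a jointly continuous kernel, as in the examples of \cite{GV}.

\begin{teo}\label{t:holder}
Let $F:C^k_c(\Omega)\to\R$ be local and H\"older continuous of exponent $\theta\in(0,1]$ on bounded sets, with $F(0)=0$. Then the kernel in Theorem \ref{t:integral} can be chosen continuous on $\Omega\times\J^m$, with $m$ depending only on $k$, $d$ and $\theta$.
\end{teo}

The translation invariant case deserves a separate statement.

\begin{corolario}\label{c:invariant}
Let $F:\D(\R^d)\to\R$ be local, translation invariant and of finite order, with $F(0)=0$. There exist $m$ and an upper semicontinuous $f:\J^m\to[-\infty,\infty)$, with $f(0)=0$, such that
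$$
F(\f)=\int_{\R^d}f(J^m\f(x))\,dx\qquad(\f\in\D(\R^d)),
$$
the integral being absolutely convergent. If $F$ is as in Theorem \ref{t:holder}, then $f$ can be chosen finite and continuous.
\end{corolario}

We make no attempt to find the best $m$. However, one cannot take $m=k$, one cannot replace (b) by domination, and one cannot omit the hypothesis of finite order, even if other measures and infinitely many derivatives are allowed.

\begin{teo}\label{t:examples}
\begin{enumerate}
\item There is a translation invariant local functional on $\D(\R)$, of order at most $1$, for which Theorem \ref{t:integral} fails with $m=1$. Moreover, it cannot be written as $\int K(x,J^m\f(x))\,d\mu(x)$ for any $m$, any Borel measure $\mu$, and any kernel such that, for every $R$, $\sup_{|u|\le R}|K(\cdot,u)|$ is dominated by a locally $\mu$-integrable function.
\item There is a translation invariant continuous local functional on $\D(\R)$ which cannot be written as an absolutely convergent integral
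$$
\int K(x,\f(x),\f'(x),\f''(x),\dots)\,d\mu(x)
$$
for any $\sigma$-finite Borel measure $\mu$ and any function $K$.
\end{enumerate}
\end{teo}

\subsection{Connections with previous work}

Local functionals on spaces of continuous functions were represented in \cite{CF,FK}, assuming uniform continuity on bounded sets. See M. M. Rao \cite{Rao71,Rao80} for versions on spaces of test functions and for a survey. P. Tradacete and I. Villanueva \cite{TV} showed, in the language of valuations on star bodies, that continuity is enough. The kernels in \cite{CF,FK,TV} are dominated on bounded sets. By Theorem \ref{t:examples}(1), no theorem of this type covers all local functionals of finite order. Uniform continuity does not help, since our example is uniformly continuous on bounded subsets of $C^2_c(\R)$.

In the presence of derivatives, the closest result is due to C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner \cite{BDLR}; see also \cite{BFR}. They represent a local functional, near each $\f$, by a smooth kernel, provided that the functional is infinitely differentiable and its differential is a smooth function depending smoothly on $\f$. We need none of these assumptions. Other results concern rotation invariant valuations on Lipschitz functions on the circle \cite{CPTV}, or polynomial functionals on convex functions \cite{Kn}. In the representation theorems of the calculus of variations \cite{BFM,DM}, a localization $F(\f,A)$ which is a measure in $A$ is part of the data. In our problem, constructing one is the main difficulty.

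Our starting point is the method of \cite{TV}. There a valuation is controlled by its suprema over functions supported in a given open set, and competitors living on disjoint sets are patched into a single one. This produces a control measure, and the kernel is a Radon--Nikodym derivative. In our setting functions cannot be multiplied by indicators, and the proof of Theorem \ref{t:examples}(1) shows that a control measure need not exist. We keep the suprema and the patching, but use them around every function and at every scale. The loss from one scale to the next is nonnegative and the losses telescope. Hence they are summable, however poor the modulus of continuity of $F$ may be.

Some other ingredients are classical. We use De Giorgi's averaging over thin layers (see \cite{DM}), and smoothing by convolution with a measure on a function space, as in \cite{Gross}. Extremal problems on small cubes are also the basis of \cite{BFM}. Lemma \ref{l:smooth} combines the homotopy formula of the calculus of variations, used in \cite{BDLR,BFR}, with Sobolev's averaged Taylor polynomials \cite[Chapter 4]{BS}. It is close in spirit to the reconstruction theorem of \cite{Hairer}.

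\section{Preliminaries and notation}\label{s:prelim}

Let $W=[-4,4]^d$, and let $C^s=C^s(W)$ with the norm $\|\f\|_s=\max_{|\alpha|\le s}\|\partial^\alpha\f\|_\infty$. We write $Q(z,\ell)=z+(-\ell,\ell)^d$. A functional $H$ on $C^s$ is \emph{carried} by a closed set $A$ if $H(\f)=H(\f')$ whenever $\supp(\f-\f')\cap A=\emptyset$. Constants $C$ depend only on $d$ and the orders of differentiability involved. Constants $C_R$ may also depend on the given functional and on the radius $R$ of the ball in which $\f$, or its jet, is taken. They never depend on the scale.

Let $H$ be local. Two consequences of \eqref{eq:local} will be used throughout. First, for fixed $\psi$, the functional $\f\mapsto H(\f+\psi)-H(\f)$ is local and carried by $\supp\psi$. Second, if $\psi_1,\dots,\psi_n$ have pairwise disjoint supports, then
\begin{equation}\label{eq:patch}
H\Big(\f+\sum_i\psi_i\Big)-H(\f)=\sum_i\big(H(\f+\psi_i)-H(\f)\big).
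\end{equation}
Every convergent integral of the form \eqref{eq:integral} is local, because at each point one of $\psi_1,\psi_2$ has zero jet. By mollification, the continuous extension of a local functional from $\D(\Omega)$ to $C^k_c(\Omega)$ is local.

When a degree $p$ has been fixed, $T_x\f$ denotes the Taylor polynomial of degree $p$ of $\f$ at $x\in W$. It is determined by $x$ and $J^p\f(x)$, and $\|T_x\f\|_s\le C|J^p\f(x)|$. If $\omega$ is a cutoff at scale $\delta\le1$ around $x$, that is, $\supp\omega\subset Q(x,C\delta)$ and $\|\partial^\beta\omega\|_\infty\le C\delta^{-|\beta|}$, then Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|\omega(\f-T_x\f)\|_s\le C\delta^{p+1-s}\|\f\|_{p+1}\qquad(s\le p).
\end{equation}

We need the following smoothing device, whose proof is given in the Appendix.

\begin{lema}\label{l:noise}
Let $s\ge0$ and $s^*=s+2d+2$. There is a random element $\xi$ of the unit ball of $C^s$ with the following property. Let $H:C^s\to\R$ be continuous, bounded on bounded sets and carried by $[-3,3]^d$, and let $0<t\le1$. Then
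$$
S_tH(\f)=\E\,H(\f+t\xi)
$$
is of class $C^2$ on $C^{s^*}$, and for $q=1,2$ its Fr\'echet derivatives on that space satisfy
$$
\|(S_tH)^{(q)}(\f)\|\le Ct^{-q}\sup\{|H(\psi)|:\|\psi\|_s\le C\|\f\|_{s^*}+1\}.
$$
\end{lema}

Clearly $S_t$ preserves locality, carriers and nonnegativity.

\section{Control by local suprema}

This section contains the main technical result of the paper.

\begin{teo}\label{t:control}
Let $F$ be a continuous local functional on $C^k$, carried by $[-\frac12,\frac12]^d$. There exist $p\ge k$ and $\theta\in(0,1)$, depending only on $k$ and $d$, and continuous functions $K_j:W\times\J^p\to[0,\infty)$, $j\ge1$, such that
\begin{enumerate}
\item $K_j(x,\cdot)=0$ for $x$ outside a compact set $E_j\subset[-1,1]^d$ of measure at most $2^{-j}$,
\item the series $L(\f)=\sum_j\int_WK_j(x,J^p\f(x))\,dx$ converges uniformly on bounded subsets of $C^{p+1}$,
\item $F+L$ is $\theta$-H\"older on bounded subsets of $C^{p+1}$.
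\end{enumerate}
\end{teo}

Throughout the section $F$ is as in the theorem and $s=k+1$. By the Arzel\`a--Ascoli theorem, $F$ is bounded and uniformly continuous on bounded subsets of $C^s$. For $\tau\in\R$ let
$$
N_\tau=\{\psi\in C^s:\ \|\partial^\alpha\psi\|_\infty\le8^{-\tau(s+1-|\alpha|)}\text{ for }|\alpha|\le s\}.
$$
These convex symmetric sets decrease with $\tau$, and they are stable under sums of functions with disjoint supports. For $\varepsilon\ge0$ we have $(1+\varepsilon)N_\tau\subset N_{\tau-\varepsilon}$. For $\tau\ge0$, the set $N_\tau$ lies between the balls of $C^s$ of radii $8^{-\tau(s+1)}$ and $8^{-\tau}$.

The weights are chosen so that cutting off costs very little. Suppose that $0\le\chi\le1$, that $\|\partial^\beta\chi\|_\infty\le C4^{j|\beta|}$ for $|\beta|\le s$, and that $\tau\ge j$. Each derivative falling on $\chi$ in Leibniz's rule gains a factor $4^j8^{-\tau}\le2^{-j}$. Therefore
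\begin{equation}\label{eq:cut}
\chi N_\tau\subset(1+C2^{-j})N_\tau\subset N_{\tau-C2^{-j}}.
\end{equation}

For $\f\in C^s$ and an open cube $Q\subset W$, define
\begin{align*}
g_\tau(\f)&=\sup\{F(\f+\psi):\psi\in N_\tau\},\\
g^Q_\tau(\f)&=\sup\{F(\f+\psi)-F(\f):\psi\in N_\tau,\ \supp\psi\subset Q\}.
\end{align*}
Both are nonincreasing in $\tau$. For $\tau$ bounded below, both are bounded and equicontinuous on bounded subsets of $C^s$. The second one is carried by $\overline Q$. For $j\ge1$ put
$$
G_j(\f)=\int_j^{j+1}g_\tau(\f)\,d\tau .
$$
Then $G_j\to F$ uniformly on bounded subsets of $C^s$.

\begin{lema}\label{l:lip}
If $\|\f\|_s,\|\f'\|_s\le R$, then $|G_j(\f)-G_j(\f')|\le C_R\,8^{j(s+1)}\|\f-\f'\|_s$.
\end{lema}

\begin{proof}
Let $\varepsilon=8^{(j+1)(s+1)}\|\f-\f'\|_s$. Since $|G_j|\le C_R$, we may assume that $\varepsilon\le1$. For $\tau\in[j,j+1]$ we have $\f'-\f\in\varepsilon N_\tau$, so $g_\tau(\f')\le g_{\tau-\varepsilon}(\f)$. Integration in $\tau$ gives $G_j(\f')\le G_j(\f)+C_R\varepsilon$. Now exchange $\f$ and $\f'$.
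\end{proof}

Let $\mathcal Q_j$ be the family of open cubes of side $2^{-j}$, with vertices in $4^{-j}\Z^d$, which meet $[-\frac12,\frac12]^d$. They are contained in $[-1,1]^d$, and there are at most $C4^{jd}$ of them. For $Q\in\mathcal Q_j$ let
$$
r_Q(\f)=\int_j^{j+1}\big(g^Q_\tau(\f)-g^Q_{\tau+1}(\f)\big)\,d\tau\ \ge0 .
$$
The next lemma says that the loss between two scales is almost the sum of the local losses.

\begin{lema}\label{l:slice}
If $\|\f\|_s\le R$, then
$$
\Big|G_j(\f)-G_{j+1}(\f)-2^{-jd}\sum_{Q\in\mathcal Q_j}r_Q(\f)\Big|\le C_R2^{-j}.
$$
\end{lema}

\begin{proof}
Put $n=2^j$, $h=4^{-j}$, and
$$
f_\tau=F(\f)+n^{-d}\sum_{Q\in\mathcal Q_j}g^Q_\tau(\f).
$$
For $a\in\{0,\dots,n-1\}^d$, let $\Gamma_a$ be the union of the hyperplanes $x_i\in a_ih+nh\Z$, $1\le i\le d$. Each $Q\in\mathcal Q_j$ is a component of the complement of exactly one $\Gamma_a$. Perturbations supported in components which miss $[-\frac12,\frac12]^d$ do not change $F$. Hence, by \eqref{eq:patch}, $f_\tau$ is the mean over $a$ of
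$$
\sup\{F(\f+\psi):\psi\in N_\tau,\ \supp\psi\cap\Gamma_a=\emptyset\}.
$$
In particular $f_\tau\le g_\tau(\f)$. We claim that
\begin{equation}\label{eq:slice}
g_\tau(\f)\le f_{\tau-C/n}+C_R/n\qquad(\tau\ge j).
\end{equation}

Fix a smooth $b:\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. For $1\le i\le d$ and $0\le c<n$ let
$$
\chi_{i,c}(x)=1-\sum_{\nu\in\Z}b(x_i/h-c-n\nu).
$$
For fixed $i$, the functions $1-\chi_{i,c}$ have pairwise disjoint supports. Consequently \eqref{eq:cut} applies, with a uniform constant, to every product of distinct functions $\chi_{i,c}$.

Let $\psi\in N_\tau$, and let $\psi'=\chi_{1,a_1}\cdots\chi_{i-1,a_{i-1}}\psi$. By \eqref{eq:patch},
$$
\sum_{c=0}^{n-1}\big(F(\f+\chi_{i,c}\psi')-F(\f+\psi')\big)=F\Big(\f+\psi'\prod_{c=0}^{n-1}\chi_{i,c}\Big)-F(\f+\psi')\ge-C_R,
$$
since the functions on the right stay in a bounded subset of $C^s$. Thus the mean over $c$ of $F(\f+\chi_{i,c}\psi')$ is at least $F(\f+\psi')-C_R/n$. Using this for $i=1,\dots,d$ in turn, we find that the mean over $a$ of $F(\f+\chi_{1,a_1}\cdots\chi_{d,a_d}\psi)$ is at least $F(\f+\psi)-dC_R/n$. The function $\chi_{1,a_1}\cdots\chi_{d,a_d}\psi$ belongs to $N_{\tau-C/n}$ and vanishes near $\Gamma_a$. This proves \eqref{eq:slice}.

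As $f_\tau$ is bounded by $C_R$, a shift of $\tau$ by $C/n$ changes its integral over a unit interval by at most $C_R/n$. Therefore
$$
\Big|G_i(\f)-\int_i^{i+1}f_\tau\,d\tau\Big|\le C_R/n\qquad(i=j,\ j+1).
$$
Subtracting these two estimates gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:control}]
Let $t_j=2^{-j(3s+4)}$ and $p=s^*+3s+d+4$. For $Q\in\mathcal Q_j$ put $\rho_Q=S_{t_j}r_Q$. This functional is nonnegative and carried by $\overline Q$. By Lemma \ref{l:noise}, it has Lipschitz constant at most $C_R/t_j$ on the ball of radius $R$ of $C^{s^*}$. By Lemma \ref{l:lip}, $S_{t_j}$ changes $G_j$ and $G_{j+1}$ by at most $C_R2^{-j}$. So Lemma \ref{l:slice} yields
\begin{equation}\label{eq:rho}
\Big|G_j(\f)-G_{j+1}(\f)-2^{-jd}\sum_{Q\in\mathcal Q_j}\rho_Q(\f)\Big|\le C_R2^{-j}\qquad(\|\f\|_s\le R).
\end{equation}

Choose continuous probability densities $\vartheta_Q$ supported in $Q$, with supports so small that their union $E_j$, over $Q\in\mathcal Q_j$, has measure at most $2^{-j}$. Define $K_j$ by
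$$
K_j(x,J^p\f(x))=2^{-jd}\sum_{Q\in\mathcal Q_j}\vartheta_Q(x)\rho_Q(T_x\f).
$$
It is continuous and nonnegative, and (1) holds. Let
$$
L_j(\f)=\int_WK_j(x,J^p\f(x))\,dx,\qquad e_j=G_j-G_{j+1}-L_j.
$$

Suppose that $\|\f\|_{p+1}\le R$ and $x\in Q\in\mathcal Q_j$. Take a cutoff $\omega$ at scale $2^{-j}$ around $x$ which equals $1$ near $\overline Q$. Then $\rho_Q(T_x\f)=\rho_Q(\f-\omega(\f-T_x\f))$, and \eqref{eq:taylor} gives
$$
|\rho_Q(T_x\f)-\rho_Q(\f)|\le C_R\,t_j^{-1}2^{-j(p+1-s^*)}=C_R2^{-j(d+1)}.
$$
Since $2^{-jd}\,\#\mathcal Q_j\le C2^{jd}$, it follows from \eqref{eq:rho} that
$$
|e_j(\f)|\le C_R2^{-j}.
$$
On the same ball, $L_j$ has Lipschitz constant at most $C_R2^{jd}/t_j$. Together with Lemma \ref{l:lip}, this shows that $e_j$ has Lipschitz constant at most $C_R2^{j\lambda}$, where $\lambda=3s+d+4$.

Now $\sum_{j<n}L_j=G_1-G_n-\sum_{j<n}e_j$. This proves (2), and also the identity
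$$
F+L=G_1-\sum_{j\ge1}e_j.
$$
The functional $G_1$ is Lipschitz on bounded sets, and
$$
\sum_{j\ge1}\min\{2^{-j},2^{j\lambda}\delta\}\le C\delta^{1/(\lambda+1)}\qquad(\delta>0).
$$
Hence (3) holds with $\theta=1/(\lambda+1)$.
\end{proof}

\section{Integral representation}

We first represent smooth functionals with a small carrier. The point of the next lemma is that the derivatives of the functional enter the estimate multiplied by an arbitrarily high power of the size of the carrier.

\begin{lema}\label{l:smooth}
Let $p\ge2s+d$, $z\in[-2,2]^d$ and $0<\ell\le1$. Let $H$ be a local functional of class $C^2$ on $C^s$, carried by $\overline{Q(z,\ell)}$, and suppose that $H$, $H'$ and $H''$ are bounded on bounded sets. Then there is a continuous $K:W\times\J^{p+1}\to\R$, vanishing for $x\notin Q(z,2\ell)$, such that
$$
H(\f)=\int_WK(x,J^{p+1}\f(x))\,dx\qquad(\f\in C^{p+1}).
$$
Moreover, for $|u|\le R$,
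$$
|K(x,u)|\le C(1+R)^2\big(\ell^{-d}M_0+\ell^{p+1-2s-d}M_2\big),
$$
where $M_0$ and $M_2$ are the suprema of $|H|$ and of $\|H'\|+\|H''\|$ on the ball of radius $CR$ of $C^s$.
\end{lema}

\begin{proof}
For $\f,\chi\in C^s$ let
$$
\Phi(\f;\chi)=\int_0^1H'(\lambda\f)[\chi\f]\,d\lambda .
$$
This is linear in $\chi$, and $\Phi(\f;\chi)=H(\f)-H(0)$ if $\chi=1$ near $\overline{Q(z,\ell)}$. By locality, $\Phi(\cdot\,;\chi)$ is carried by $\supp\chi$. Its derivative in the direction $\psi$ is
$$
\Phi'(\f;\psi,\chi)=\int_0^1\big(\lambda H''(\lambda\f)[\psi,\chi\f]+H'(\lambda\f)[\chi\psi]\big)\,d\lambda ,
$$
and it does not change if $\psi$ is replaced by $\omega\psi$, where $\omega=1$ near $\supp\chi$. So, for such $\omega$ and for $\|\f\|_s\le CR$,
\begin{equation}\label{eq:Phi}
|\Phi'(\f;\psi,\chi)|\le C(1+R)M_2\|\omega\psi\|_s\|\chi\|_s .
\end{equation}

By rescaling two fixed functions, choose a smooth probability density $\vartheta$ supported in $Q(z,\ell)$, and a smooth $\beta$ supported in $Q(z,2\ell)$ and equal to $1$ near $\overline{Q(z,\ell)}$. For $0<\tau\le1$ set
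$$
\kappa_\tau(x,y)=\tau^{-d}\,\vartheta\Big(y+\frac{x-y}\tau\Big)\beta(y),\qquad V_\tau(x,y)=\frac{x-y}\tau\,\kappa_\tau(x,y).
$$
Direct computation gives
$$
\int\kappa_\tau(x,y)\,dx=\beta(y),\qquad\kappa_1(x,y)=\vartheta(x)\beta(y),\qquad\partial_\tau\kappa_\tau=-\operatorname{div}_xV_\tau .
$$
On the support of $\kappa_\tau$ we have $x=(1-\tau)y+\tau x'$ with $x'\in Q(z,\ell)$ and $y\in Q(z,2\ell)$. Thus $x\in Q(z,2\ell)$ and $y\in Q(x,3\tau\ell)$. It follows that
\begin{equation}\label{eq:kernel}
\|\kappa_\tau(x,\cdot)\|_s\le C(\tau\ell)^{-d-s},\qquad\|V_\tau(x,\cdot)\|_s\le C\ell(\tau\ell)^{-d-s}.
\end{equation}

Fix $\f\in C^{p+1}$ and consider
$$
I(\tau)=\int_W\Phi(T_x\f;\kappa_\tau(x,\cdot))\,dx .
$$
We have $I(1)=\int\vartheta(x)H(T_x\f)\,dx-H(0)$. On the other hand,
$$
\int_W\Phi(\f;\kappa_\tau(x,\cdot))\,dx=\Phi(\f;\beta)=H(\f)-H(0).
$$
Apply \eqref{eq:Phi} along the segment from $T_x\f$ to $\f$, with a cutoff $\omega$ at scale $\tau\ell$ around $x$. By \eqref{eq:taylor} and \eqref{eq:kernel}, the last integral differs from $I(\tau)$ by $O(\tau^{p+1-2s-d})$. Hence $I(\tau)\to H(\f)-H(0)$ as $\tau\to0$.

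The map $x\mapsto T_x\f$ is of class $C^1$, and its $i$-th partial derivative is the polynomial
$$
P_{i,x}(y)=\sum_{|\alpha|=p}\partial_i\partial^\alpha\f(x)\frac{(y-x)^\alpha}{\alpha!}.
$$
Integrating by parts in $x$, we obtain
$$
I'(\tau)=\sum_{i=1}^d\int_W\Phi'\big(T_x\f;P_{i,x},V_{\tau,i}(x,\cdot)\big)\,dx .
$$
If $|J^{p+1}\f(x)|\le R$, then $\|\omega P_{i,x}\|_s\le CR(\tau\ell)^{p-s}$. By \eqref{eq:Phi} and \eqref{eq:kernel}, the integrand is at most
$$
C(1+R)^2M_2\,\ell(\tau\ell)^{p-2s-d}\le C(1+R)^2M_2\,\ell^{p+1-2s-d}.
$$
Therefore we can define $K$ by
$$
K(x,J^{p+1}\f(x))=\vartheta(x)H(T_x\f)-\sum_{i=1}^d\int_0^1\Phi'\big(T_x\f;P_{i,x},V_{\tau,i}(x,\cdot)\big)\,d\tau ,
$$
since the right hand side depends only on $x$ and $J^{p+1}\f(x)$. This function satisfies the stated bound, and it is continuous by dominated convergence. The representation of $H$ is the identity $I(0+)=I(1)-\int_0^1I'(\tau)\,d\tau$.
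\end{proof}

\begin{prop}\label{p:holder}
Let $H$ be a local functional on $C^s$, carried by $[-1,1]^d$ and $\theta$-H\"older on bounded sets, where $0<\theta\le1$. There exist $m\ge s$, depending only on $s$, $d$ and $\theta$, and a continuous $K:W\times\J^m\to\R$, vanishing for $x\in\partial W$, such that $H(\f)=\int_WK(x,J^m\f(x))\,dx$ for $\f\in C^m$.
\end{prop}

\begin{proof}
Let $a=\theta/(2s+2d)$, $t_j=2^{-j}$ and $\ell_j=t_j^a$. Choose $p$ with $a(p+1-2s^*-d)\ge3$, and put $m=p+1$. Pointwise on $C^s$ we have
$$
H=S_1H+\sum_{j\ge0}\big(S_{t_{j+1}}H-S_{t_j}H\big).
$$
The first term is represented by Lemmas \ref{l:noise} and \ref{l:smooth}, with $z=0$ and $\ell=1$.

Fix $j$. Take a standard smooth partition of unity subordinate to the cubes $Q(z,\ell_j)$, $z\in\ell_j\Z^d$. Let $\chi_1,\dots,\chi_N$ be those of its members whose supports meet $[-1,1]^d$, with centers $z_1,\dots,z_N\in[-2,2]^d$. Put $\sigma_0=0$ and $\sigma_n=\chi_1+\dots+\chi_n$, so that $\|\sigma_n\|_s\le C\ell_j^{-s}$. For $i\in\{j,j+1\}$ define
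$$
D_{i,n}(\f)=\E\big[H(\f+t_i\sigma_n\xi)-H(\f+t_i\sigma_{n-1}\xi)\big].
$$
Then $\sum_nD_{i,n}=S_{t_i}H-H$. Each $D_{i,n}$ is continuous, local and carried by $\overline{Q(z_n,\ell_j)}$. Since $t_j\ell_j^{-s}\le1$, we have $|D_{i,n}|\le C_R(t_j\ell_j^{-s})^\theta$ on the ball of radius $R$ of $C^s$.

Now let
$$
H_{j,n}=S_{t_j}D_{j+1,n}-S_{t_{j+1}}D_{j,n}.
$$
The operators $S_t$ commute by Fubini's theorem, so $\sum_nH_{j,n}=S_{t_{j+1}}H-S_{t_j}H$. By Lemma \ref{l:noise}, we can apply Lemma \ref{l:smooth} to $H_{j,n}$ on $C^{s^*}$, with $M_0\le C_R(t_j\ell_j^{-s})^\theta$ and $M_2\le C_Rt_j^{-2}$. We get continuous kernels $K_{j,n}$ such that, for $|u|\le R$,
$$
|K_{j,n}(x,u)|\le C_R\big(\ell_j^{-d-s}t_j^\theta+\ell_j^{p+1-2s^*-d}t_j^{-2}\big)\le C_R\,t_j^{\theta/2}.
$$
For fixed $j$, each $x$ lies in at most $4^d$ of the cubes $Q(z_n,2\ell_j)$. Hence $\sum_{j,n}K_{j,n}$ converges uniformly on bounded subsets of $W\times\J^m$. Adding the kernel of $S_1H$ gives $K$.
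\end{proof}

We can now prove the representation theorems.

\begin{proof}[Proof of Theorems \ref{t:integral} and \ref{t:holder}]
If $K$ satisfies (a) and (b), then \eqref{eq:integral} defines a local functional on $C^m_c(\Omega)$. It is continuous by Vitali's convergence theorem.

For the converse, suppose first that $F$ is a continuous local functional on $C^k=C^k(W)$, carried by $[-\frac12,\frac12]^d$. Let $K_j$ and $L$ be given by Theorem \ref{t:control}. The functional $F+L$ on $C^{p+1}$ is local, carried by $[-1,1]^d$ and H\"older on bounded sets. Let $K_0$ be its kernel from Proposition \ref{p:holder}. Then
\begin{equation}\label{eq:K}
K=K_0-\sum_{j\ge1}K_j
\end{equation}
represents $F$ on $C^m$, and $m$ depends only on $k$ and $d$.

By the Borel--Cantelli lemma, almost every $x$ belongs to only finitely many of the sets $E_j$. For such $x$ the sum in \eqref{eq:K} is finite, so $K(x,\cdot)$ is continuous. For the remaining $x$ we redefine $K(x,\cdot)=0$. Let $\f$ range over a bounded subset of $C^m$. Each partial sum of \eqref{eq:K}, evaluated at $J^m\f$, is uniformly bounded. Since $K_j\ge0$, Theorem \ref{t:control}(2) says that the tails tend to zero in $L^1$, uniformly in $\f$. This gives uniform integrability. If $F(0)=0$, we may also subtract $K(x,0)$, whose integral is zero. If $F$ is H\"older on bounded sets, we use Proposition \ref{p:holder} directly and obtain a continuous kernel which vanishes on $\partial W$.

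Now let $F$ be a continuous local functional on $C^k_c(\Omega)$ with $F(0)=0$. Take a locally finite family of closed cubes $W_i\subset\Omega$, and a smooth partition of unity $(\chi_i)_{i\ge1}$, with $\chi_i$ supported in the cube concentric with $W_i$ and eight times smaller. Put $\sigma_0=0$, $\sigma_i=\chi_1+\dots+\chi_i$, and
\begin{equation}\label{eq:pieces}
F_i(\f)=F(\sigma_{i-1}\f+\chi_i\f)-F(\sigma_{i-1}\f).
\end{equation}
Then $F(\f)=\sum_iF_i(\f)$, a finite sum for each $\f$.

Each $F_i$ is continuous and local, $F_i(0)=0$, and $F_i$ is H\"older on bounded sets if $F$ is. It is carried by $\supp\chi_i$: if $\f'-\f$ vanishes near this set, apply \eqref{eq:local} at $\sigma_{i-1}\f$ with $\psi_1=\chi_i\f$ and $\psi_2=\sigma_{i-1}(\f'-\f)$. By means of a cutoff and a rescaling, $F_i$ can therefore be regarded as a functional on $C^k(W)$ of the type just treated. Extend the corresponding kernel by zero outside $W_i$. The locally finite sum of these kernels has all the required properties.
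\end{proof}

\begin{proof}[Proof of Corollary \ref{c:invariant}]
Choose $\chi_1,\dots,\chi_N\in\D(\R^d)$, with supports of diameter less than $1$, whose integer translates form a partition of unity. Let $\sigma_i$ be the sum of all the integer translates of $\chi_1,\dots,\chi_i$, and define $F_i$ by \eqref{eq:pieces}. By \eqref{eq:patch} and translation invariance,
$$
F(\f)=\sum_{i=1}^N\sum_{z\in\Z^d}F_i(\f(\cdot+z)).
$$
As above, $F_i$ has a kernel $K^i$ on a cube $W_i$, with $K^i(x,0)=0$. Apply the last identity to $\f(\cdot+y)$ and integrate over $y\in[0,1]^d$. Only finitely many $z$ contribute, and the translates involved form a bounded set, so Fubini's theorem applies. We obtain the desired formula with
$$
f(u)=\sum_{i=1}^N\int_{W_i}K^i(x,u)\,dx .
$$
By \eqref{eq:K}, $f$ is a continuous function minus a series of nonnegative continuous functions. Hence it is upper semicontinuous. In the H\"older case the series is absent.
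\end{proof}

\section{Local functionals and fixed measures}

Our examples are concentrated on the zeros of $\f$, which move with $\f$. Let $f$ be a continuous function of $(u_1,u_2,\dots)\in\R^{\mathbb N}$ which vanishes when $u_1\le1$. For $\f\in\D(\R)$ put
$$
F_f(\f)=\sum_{x:\ \f(x)=0}f(\f'(x),\f''(x),\dots).
$$

\begin{lema}\label{l:zeros}
$F_f$ is a translation invariant continuous local functional on $\D(\R)$. If $f$ depends only on $u_1$, then $F_f$ has order at most $1$.
\end{lema}

\begin{proof}
For $\f\in C^1_c(\R)$, the set $Z=\{\f=0,\ \f'\ge1\}$ is compact and discrete, so the sum is finite. Invariance is obvious, and locality holds term by term. Choose disjoint intervals centered at the points of $Z$, on whose closures $\f'>\frac12$. Let $\f_n\to\f$ in $C^1$, with supports in a fixed compact set. For large $n$, the function $\f_n$ has exactly one zero in each interval, and this zero tends to the center. By compactness, for large $n$ it has no other zero with $\f_n'\ge1$. Both continuity statements follow.
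\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
Fix a continuous $h:\R\to[0,\infty)$ which vanishes on $(-\infty,1]$, with $h(2)=1$ and $h(1+t)=1/\log(1/t)$ for small $t>0$.

(1) Let $F=F_f$ with $f=h(u_1)$. If $\eta\in\D(\R)$ equals $1$ near $[0,2\pi]$, then the functions $\f_n(x)=2\eta(x)\sin(nx)/n$ are bounded in $C^1_c(\R)$, while $F(\f_n)\ge n$. This is incompatible with condition (b) for $m=1$.

Suppose now that $F$ has a representation with a dominated kernel. We may assume that $m\ge2$. Take $\f_0,b\in\D(\R)$ with $\f_0(x)=x$ on $[-1,1]$, $\supp b\subset(-1,1)$, and $b(x)=x$ near $0$. For $y\in[0,1]$ and small $r>0$ let
$$
\f(x)=\f_0(x-y),\qquad\psi(x)=r^m\,b\Big(\frac{x-y}r\Big).
$$
The $m$-jets of $\f$ and $\f+\psi$ are bounded by some $R$ independent of $y$ and $r$. Let $G$ dominate the kernel for this $R$. The only zero of $\f+\psi$ in $(y-r,y+r)$ is $y$, and the derivative there is $1+r^{m-1}$. Therefore
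$$
\frac1{(m-1)\log(1/r)}=F(\f+\psi)-F(\f)\le2\int_{(y-r,y+r)}G\,d\mu .
$$
Summing over $y\in2r\Z\cap[0,1]$, we find that $1/(r\log(1/r))$ stays bounded as $r\to0$. This is a contradiction.

(2) Let $F=F_f$ with
$$
f=h(u_1)\sum_{k\ge2}2^{-k}\arctan u_k,
$$
and suppose that $F$ has a representation as in the statement. For $\f\in\D(\R)$ consider the finite measure
$$
\nu_\f(A)=\int_A|K(x,\f(x),\f'(x),\dots)|\,d\mu(x).
$$
Some point has $\mu$-measure zero, and by translation invariance we may assume that it is the origin. Take $\f_0\in\D(\R)$ equal to $2x$ near $0$, and $\chi\in\D((-2,2))$ equal to $1$ near $[-1,1]$. For $k\ge2$ and $0<r\le1$ let
$$
\psi_{k,r}(x)=\chi(x/r)\,x^k/k!,\qquad A_r=\{r<|x|\le2r\},\qquad\varepsilon_k=2^{-k}\pi/4 .
$$
For fixed $k$, we have $\psi_{k,r}\to0$ in $C^{k-1}$ as $r\to0$. Thus, for small $r$, the origin is the only zero of $\f_0+\psi_{k,r}$ in $[-2r,2r]$, and $F(\f_0+\psi_{k,r})-F(\f_0)=\varepsilon_k$. Since $\psi_{k,r}=\psi_{k,1}$ near $[-r,r]$, the representation gives
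$$
\varepsilon_k\le\nu_{\f_0+\psi_{k,r}}(A_r)+\nu_{\f_0+\psi_{k,1}}([-r,r])+\nu_{\f_0}([-2r,2r]).
$$
The last two terms tend to zero with $r$. Hence
\begin{equation}\label{eq:annulus}
\nu_{\f_0+\psi_{k,r}}(A_r)\ge\varepsilon_k/2\qquad\text{for all sufficiently small }r.
\end{equation}

We now patch infinitely many of these perturbations. Let $(k_i)$ be the nondecreasing sequence in which each $k\ge2$ occurs $2^k$ times, so that $\sum_i\varepsilon_{k_i}=\infty$. Choose inductively $r_i<r_{i-1}/8$ so small that \eqref{eq:annulus} holds for $(k_i,r_i)$, and that
$$
\zeta_i=\psi_{k_i,r_i}-\psi_{k_i,r_i/4}
$$
has $C^{k_i-1}$ norm at most $2^{-i}$. Since $k_i\to\infty$, the function $\f=\f_0+\sum_i\zeta_i$ belongs to $\D(\R)$. The support of $\zeta_i$ lies in $\{r_i/4<|x|<2r_i\}$, so $\f=\f_0+\psi_{k_i,r_i}$ near $A_{r_i}$. The sets $A_{r_i}$ are disjoint, and therefore
$$
\nu_\f(\R)\ge\sum_i\varepsilon_{k_i}/2=\infty .
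$$
This contradicts the absolute convergence of the integral.
\end{proof}

\appendix

\section{}

\begin{proof}[Proof of Lemma \ref{l:noise}]
The functions $v_n(x)=\cos(\pi n\cdot x/4)+\sin(\pi n\cdot x/4)$, $n\in\Z^d$, form an orthogonal basis of $L^2(W)$, and $\|v_n\|_s\le C(1+|n|)^s$. Let $a_n=c(1+|n|)^{-s-d-1}$, where $c>0$ is chosen so that $\sum_na_n\|v_n\|_s\le1$. Let $\zeta_n$ be independent random variables with a common smooth density supported in $[-1,1]$, and put
$$
\xi=\sum_n\zeta_na_nv_n .
$$

Fix a smooth $\eta$ which equals $1$ near $[-3,3]^d$ and vanishes near $\partial W$. For $\f\in C^{s^*}$, the Fourier coefficients of $\eta\f$ are bounded by $C\|\f\|_{s^*}(1+|n|)^{-s^*}$. Since $s^*-s-d-1=d+1$, we can write $\eta\f=\sum_nb_n(\f)a_nv_n$, where $b:C^{s^*}\to\ell^1(\Z^d)$ is a bounded linear map. As $H$ is carried by $[-3,3]^d$, we have $S_tH(\f)=f(b(\f))$, where
$$
f(b)=\E\,H\Big(\sum_n(b_n+t\zeta_n)a_nv_n\Big).
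$$

The function $f$ is continuous on $\ell^1$. It is smooth in any finite set of coordinates, because the derivatives can be put on the densities of the variables $b_n+t\zeta_n$. For the same reason, every partial derivative of order $q\le3$ is bounded by
$$
Ct^{-q}\sup\{|H(\psi)|:\|\psi\|_s\le\|b\|_{\ell^1}+1\}.
$$
The norm of a multilinear form on $\ell^1$ is the supremum of the absolute values of its coefficients. Hence, on bounded sets of finitely supported sequences, the first and second differentials of $f$ satisfy the same bounds and are Lipschitz. They extend by density to $\ell^1$, and Taylor's formula passes to the limit. Thus $f$ is of class $C^2$ on $\ell^1$, and composing with $b$ gives the stated estimates.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, \emph{A global method for relaxation}, Arch. Rational Mech. Anal. 145 (1998), 51--98.

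\bibitem{BS} S. C. Brenner and L. R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, 2008.

\bibitem{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. 59 (2018), 023508; arXiv:1705.01937.

\bibitem{BFR} R. Brunetti, K. Fredenhagen and P. L. Ribeiro, \emph{Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields}, Comm. Math. Phys. 368 (2019), 519--584.

\bibitem{CF} R. V. Chacon and N. Friedman, \emph{Additive functionals}, Arch. Rational Mech. Anal. 18 (1965), 230--240.

\bibitem{CPTV} A. Colesanti, D. Pagnini, P. Tradacete and I. Villanueva, \emph{Continuous valuations on the space of Lipschitz functions on the sphere}, J. Funct. Anal. 280 (2021); arXiv:2005.05419.

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

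\bibitem{FK} N. Friedman and M. Katz, \emph{A representation theorem for additive functionals}, Arch. Rational Mech. Anal. 21 (1966), 49--57.

\bibitem{GV} I. M. Gel'fand and N. Ya. Vilenkin, \emph{Generalized Functions, Vol. 4: Applications of Harmonic Analysis}, Academic Press, 1964.

\bibitem{Gross} L. Gross, \emph{Potential theory on Hilbert space}, J. Funct. Anal. 1 (1967), 123--181.

\bibitem{Hairer} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014), 269--504.

\bibitem{Kn} J. Knoerr, \emph{Integral representation of polynomial local functionals on convex functions}, arXiv:2604.24485.

\bibitem{Rao71} M. M. Rao, \emph{Local functionals and generalized random fields with independent values}, Theory Probab. Appl. 16 (1971).

\bibitem{Rao80} M. M. Rao, \emph{Local functionals}, in: Measure Theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980, 484--496.

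\bibitem{TV} P. Tradacete and I. Villanueva, \emph{Continuity and representation of valuations on star bodies}, Adv. Math. 329 (2018), 361--391.

\end{thebibliography}

\end{document}
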